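# Solid Coalitions, Pairwise Margins, and Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodall asked whether a ranked-ballot rule for electing a committee can be both monotone and proportional for solid coalitions. We answer in the negative for all rules that use only the seat entitlements of solid coalitions and the pairwise majority margins. This class contains Dummett's Quota Borda System and every rule that selects among the proportional committees by a Borda or margin-based Condorcet criterion. The impossibility holds for every committee size of at least 59, under either the Hare or the Droop quota. It persists if lotteries are allowed and proportionality is required only in expectation, and only for coalitions supporting one or two candidates. We do not settle the question for unrestricted rules.

## 1 Introduction

This paper asks whether two basic requirements on ranked-ballot committee elections can be met together. The first is *proportionality for solid coalitions* (PSC): if $\ell$ quotas of voters rank a set of candidates above all others, then $\ell$ members of that set are elected, or all of them if there are fewer (Dummett, 1984). The second is *monotonicity*: a winner who is moved up on a ballot still wins. Woodall (1994) raised the question of their compatibility, and it has remained open (see Aziz and Lee, 2020).

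The best-known proportional rules are not monotone. Doron and Kronick (1977) show this for the single transferable vote. Dummett (1984) proposed an alternative without transfers, the Quota Borda System, which honors the claims of solid coalitions and uses Borda scores to decide which candidates fill them. Schulze (2002) showed by example that it also fails monotonicity. The Expanding Approvals Rule of Aziz and Lee (2020) satisfies PSC and some weaker forms of monotonicity.

These examples leave Dummett's approach open. Aziz and Lee (2022) show that every PSC committee can be reached by meeting the demands of solid coalitions one at a time, with suitable choices along the way. One might therefore hope that a better criterion for those choices would restore monotonicity. Natural candidates include Copeland scores, Kemeny scores, beatpaths, and lotteries.

Our first contribution is to show that no criterion based on pairwise comparisons can do so. We allow the rule to be an arbitrary function of the entitlements of solid coalitions and of the full matrix of majority margins. We do not assume anonymous treatment of candidates, consistency, continuity, or any optimization structure. We are not aware of an earlier impossibility for a class of rules of this generality.

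Our second contribution locates the conflict. A six-candidate inequality shows that monotonicity forces a rule to give certain small groups of candidates more seats than they are owed, and thirteen such groups exhaust the committee. Two simple rules show that the weak proportionality requirement in our theorem can be met by a monotone rule if seats may be left vacant, or if a lottery may use the full ballots.

The result falls short of a complete answer to Woodall's question. It does not cover rules that use other information, such as first-preference counts or the exact size of coalitions below the quota. It shows that any general solution must use such information.

A related literature studies *committee* monotonicity, under which winners stay elected when a seat is added. Aziz, Lederer, Peters, Peters, and Ritossa (2025) prove that it is compatible with PSC. Kwacz, Papasotiropoulos, and Skowron (2026) and Micha and Kizilkaya (2026) develop extensions to constrained elections and almost-solid coalitions. That axiom varies the number of seats, whereas ours varies the ballots. Our informational restriction extends the C2 class of Fishburn (1977), and our construction uses McGarvey's (1953) device of cancelling a ballot with its reverse.

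Section 2 presents the model and the impossibility theorem. Section 3 relaxes its assumptions, and Section 4 concludes. The Supplemental Appendix contains the remaining proofs.

## 2 Proportional Elections under Monotonicity

There are $n$ voters, a set $C$ of $m$ candidates, and $k<m$ seats. A *profile* gives each voter a strict ranking of $C$. A voter *supports* a nonempty set $T\subseteq C$ if her first $|T|$ candidates are exactly the members of $T$. Let $n_T$ be the number of voters who support $T$.

The *entitlement* $\ell_T$ is $\lfloor kn_T/n\rfloor$ under the Hare quota. Under the Droop quota, it is the largest integer $\ell$ with $n_T>\ell n/(k+1)$, or zero if $n_T=0$. We fix one of the two quotas throughout. A committee $W$ satisfies PSC if $|W\cap T|\ge\min\{\ell_T,|T|\}$ for every $T$.

A *rule* maps each profile to a lottery over committees of exactly $k$ candidates. We write $\rho_c$ for the probability that $c$ is elected, so $\sum_c\rho_c=k$. Deterministic rules are the case $\rho_c\in\{0,1\}$.

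**Axiom 1 (Monotonicity).** Moving $c$ up by one place on one ballot does not decrease $\rho_c$.

**Axiom 2 (Pair Proportionality).** If $|T|\le2$ and $\ell_T\ge1$, then $\sum_{c\in T}\rho_c\ge1$.

Axiom 2 is much weaker than PSC. It never asks for more than one seat, it ignores sets of three or more candidates, and it holds only in expectation.

The *margin* $M(x,y)$ is the number of voters who rank $x$ above $y$ minus the number who rank $y$ above $x$.

**Definition 1 (Margin-Based Rule).** A rule is *margin-based* if it gives the same probabilities $(\rho_c)_{c\in C}$ at any two profiles that have the same entitlements $(\ell_T)_T$ and the same margins $M$.

**Theorem 1 (Impossibility).** Let $k\ge59$ and $m=k+397$. Let $q=12r$ for an integer $r\ge4\cdot10^8$. Set $n=kq$ under the Hare quota and $n=(k+1)q-1$ under the Droop quota. Then no margin-based rule satisfies Axioms 1 and 2.

We have not optimized the constants. For these values of $n$, both quotas give $\ell_T=\lfloor n_T/q\rfloor$. The next two subsections derive the theorem from one construction, which is carried out in the appendix.

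### 2.1 Implications for Winning Probabilities

Take thirteen disjoint *blocks* of six candidates each, and label the members of each block $1,\dots,6$. Let $K$ consist of these 78 candidates and 348 further candidates, so $|K|=426$. The other $k-29$ candidates will be elected at every profile we consider.

A *state* of a block is a family of its subsets, interpreted as the subsets entitled to a seat. Write $ij$ for $\{i,j\}$. We use the states

$$
\Pi=\{12,23,34,45,56\},\qquad Q=\{12,23,34,45\},\qquad Q^+=Q\cup\{\{2\},\{4\}\},
$$

$$
S_1=\{\{2\},12,\{4\},45\},\qquad S_2=\{\{2\},23,\{4\},34\}.
$$

We also use the intermediate states $Q\cup\{\{2\}\}$, $Q^+\setminus\{23\}$, and $Q^+\setminus\{12\}$, as well as the images of all these states under the reflection $i\mapsto7-i$. Let $S_3$ and $S_4$ be the reflections of $S_1$ and $S_2$.

We call $S_1,\dots,S_4$ the *base states*. Each consists of two singletons and two pairs, with one pair containing each singleton. A base state can therefore be supported by two quotas of voters and satisfied by two winners.

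A *configuration* assigns a state to every block, with at most one block in a state that is not a base state. We identify a configuration with the resulting family $F$ of subsets of $K$.

Suppose a set $T$ has exactly one quota of supporters, one of whom ranks a candidate $c$ directly below $T$. Raising $c$ by one place destroys the entitlement of $T$, and by monotonicity this cannot hurt $c$. A rule that sees only entitlements cannot tell which outsider was raised, so deleting $T$ can hurt no candidate outside $T$. The next result shows that access to the margins changes this conclusion only by a small error.

**Proposition 1 (Deleting an Entitlement).** Suppose a margin-based rule satisfies Axioms 1 and 2 for the parameters of Theorem 1, and let $\varepsilon=1/25000$. Then there are numbers $p_c(F)\in[0,1]$, for every $c\in K$ and every configuration $F$, such that:

1. $\sum_{c\in K}p_c(F)=29$;
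2. $\sum_{c\in T}p_c(F)\ge1$ for every $T\in F$;
3. if $F$ and $F\setminus\{T\}$ are both configurations and $c\in K\setminus T$, then $p_c(F)\le p_c(F\setminus\{T\})+\varepsilon$.

### 2.2 Competition for Seats

Fix one block, and fix base states for the other twelve. For a state $G$ of the chosen block, write $p_i(G)$ for the number that Proposition 1 assigns to its $i$th member. Define the block's *surplus* as

$$
e(G)=\sum_{i=1}^6p_i(G)-2 .
$$

In a base state, property 2 gives probability one to both singletons. The surplus is then the total probability of the other four members.

**Example 1.** Suppose the rule is deterministic, ignore $\varepsilon$, and suppose that no base state has a surplus. Then only 2 and 4 win in $S_1$ and in $S_2$.

The state $Q^+$ arises from $S_1$ by adding sets that avoid 1, 5, and 6. It also arises from $S_2$ by adding sets that avoid 3. Hence only 2 and 4 win in $Q^+$.

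Deleting the two singletons cannot hurt anyone outside the block, so the block has at most two winners in $Q$. These must cover 12 and 45, so 3 loses in $Q$, and therefore also in $\Pi$. By reflection, 4 loses in $\Pi$. But 34 is entitled to a seat in $\Pi$, a contradiction. ▲

The following result is the quantitative form of this argument.

**Proposition 2 (Unavoidable Surplus).** For every block and every assignment of base states to the other blocks,

$$
e(S_1)+e(S_2)+e(S_3)+e(S_4)\ge1-1698\varepsilon .
$$

*Proof.* We first compare the surplus before and after a deletion. Apply property 3 to the 420 members of $K$ outside the block and use property 1. This gives

$$
e(G\setminus\{T\})\le e(G)+420\varepsilon \tag{1}
$$

whenever both $G$ and $G\setminus\{T\}$ are among our states.

The pairs 12 and 45 belong to $Q$, are disjoint, and avoid 3. Property 2 therefore gives $p_3(Q)\le e(Q)$. Delete 56 from $\Pi$, and then apply (1) to the two singletons of $Q^+$:

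$$
p_3(\Pi)\le p_3(Q)+\varepsilon\le e(Q)+\varepsilon\le e(Q^+)+841\varepsilon . \tag{2}
$$

Since $p_2(Q^+)=p_4(Q^+)=1$,

$$
e(Q^+)=p_1(Q^+)+p_3(Q^+)+p_5(Q^+)+p_6(Q^+).
$$

Deleting 23 and then 34 turns $Q^+$ into $S_1$, so $p_i(Q^+)\le p_i(S_1)+2\varepsilon$ for $i\in\{1,5,6\}$. Deleting 12 and then 45 turns $Q^+$ into $S_2$, so $p_3(Q^+)\le p_3(S_2)+2\varepsilon$. Hence $e(Q^+)\le e(S_1)+e(S_2)+8\varepsilon$, and (2) yields

$$
p_3(\Pi)\le e(S_1)+e(S_2)+849\varepsilon .
$$

The reflected argument yields $p_4(\Pi)\le e(S_3)+e(S_4)+849\varepsilon$. Finally, $34\in\Pi$ gives $p_3(\Pi)+p_4(\Pi)\ge1$. ∎

*Proof of Theorem 1.* Suppose such a rule exists. Draw the states of the thirteen blocks independently and uniformly from the four base states. Conditional on the states of the other blocks, Proposition 2 gives each block an expected surplus of at least $(1-1698\varepsilon)/4$. The expected total surplus is therefore at least

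$$
\frac{13}{4}\Bigl(1-\frac{1698}{25000}\Bigr)>3 .
$$

By property 1, the total surplus is at most $29-26=3$ in every configuration, a contradiction. ∎

### 2.3 Comparison to Existing Rules

The entitlements determine which committees satisfy PSC. The margins determine the Borda scores, since the score of $c$ is $\frac12\bigl(n(m-1)+\sum_{x\ne c}M(c,x)\bigr)$. They also determine Copeland, maximin, and Kemeny scores, the beatpath order, and the ranked-pairs order. Theorem 1 thus has the following consequence.

**Corollary 1 (Selection among Proportional Committees).** For the parameters of Theorem 1, every rule that selects a PSC committee using only the entitlements, the margins, a fixed tie-breaking order, and independent randomization violates monotonicity.

The corollary covers the Quota Borda System and its variants with any of the criteria above. It also covers rules that maximize a function of the margins over all PSC committees. It does not cover the single transferable vote or the Expanding Approvals Rule, which use further information.

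## 3 Relaxing the Assumptions

The proof of Theorem 1 uses the fixed committee size in inequality (1). Without it, the conflict disappears. Fix a priority order on $C$, and call a set *entitled* if $\ell_T\ge1$.

**Proposition 3 (Vacant Seats).** Elect the highest-priority member of every inclusion-minimal entitled set. This procedure depends only on the entitlements, is monotone, elects at most $k$ candidates, and elects a member of every entitled set.

The informational restriction is also needed, at least for lotteries. Consider the consumption process of Bogomolnaia and Moulin (2001), which is closely related to Phragmén's ordered method (Janson, 2016). Every candidate has one unit of capacity. From time $0$ to time $k/n$, each voter consumes her favorite unexhausted candidate at unit speed. Let $\rho_c$ be the amount of $c$ consumed.

**Proposition 4 (Full Ballots).** The numbers $\rho_c$ are the election probabilities of a lottery over committees of size $k$. They satisfy Axiom 1, and they satisfy Axiom 2 under the Hare quota.

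Propositions 3 and 4 are elementary, and we include them only to delimit Theorem 1. The consumption process escapes the theorem because it responds to voters who are close to forming an entitled coalition.

## 4 Conclusion

For committees of at least 59 seats, no rule that relies only on the entitlements of solid coalitions and on pairwise margins can be both monotone and proportional at every electorate size. This holds even with randomization and even under a very weak form of proportionality. The failure of the Quota Borda System therefore cannot be repaired by replacing Borda scores with another pairwise criterion.

Two questions remain. One is the smallest committee size at which the impossibility holds. The other is Woodall's question for deterministic rules with access to the full ballots.

## Supplemental Appendix

### SA-1 Proof of Proposition 1

The proof has four steps. We describe a family of profiles, realize the configurations within it, make the margins independent of the configuration, and average over the margins.

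#### SA-1.1 Admissible Profiles

Write $K=R\cup Z$, where $R$ is the union of the blocks and $Z=\{z_1,\dots,z_{348}\}$ is a set of *markers*. Let $D=C\setminus K=\{d_1,\dots,d_{k-29}\}$ be the set of *anchors*, ordered by index. Note that $|D|\ge30$.

A profile is *admissible* if its voters are as follows.

- There are $29q=348r$ *core voters*. Each ranks $K$ in some order, followed by $D$ in index order.
- For each anchor $d_g$ there is a group of $q$ *anchor voters*. Each ranks $d_g$ first, then $K$ in some order, then the other anchors in index order. Two *reserved* voters in each group rank $K$ in opposite orders.
- Under the Droop quota there are $q-1$ further voters. Each ranks $D$ in index order, followed by $K$ in one fixed order.

The orders on $K$ of the core and anchor voters are the only variable parts. We record how the entitlements depend on them.

1. A nonempty proper subset of $K$ can be supported only by core voters.
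2. A set $\{d_g\}\cup X$ with $\emptyset\ne X\subsetneq K$ can be supported only by group $g$. The two reserved voters cannot both support it, so its entitlement is zero.
3. The support of every other set is the same in all admissible profiles.

The core voters thus determine all entitlements. We say that their ballots *realize* a family $F$ of nonempty proper subsets of $K$ if $q\le n_T<2q$ for every $T\in F$, and $n_T<q$ for every other nonempty proper subset of $K$. Two admissible profiles that realize the same family have the same entitlements.

Every $\{d_g\}$ is entitled, so Axiom 2 gives $\rho_{d_g}=1$. At every admissible profile, therefore,

$$
\sum_{c\in K}\rho_c=29. \tag{3}
$$

#### SA-1.2 Realizing and Deleting Entitlements

**Lemma 1.** Every configuration is realized by some core ballots. Moreover, suppose $F$ and $F\setminus\{T\}$ are configurations with $T\in F$, and let $c\in K\setminus T$. Then there are core ballots realizing $F$ such that raising $c$ by one place on one of them gives ballots realizing $F\setminus\{T\}$.

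*Proof.* Divide the core voters into 348 classes of $r$ voters each. Each voter receives a *head*, which is a sequence of at most two members of $R$. A voter in class $u$ ranks $K$ as follows: first her head, then $z_u$, then the rest of $R$, and finally $z_{u+1},z_{u+2},\dots,z_{u-1}$, with indices modulo 348.

Consider a proper subset of $K$ that such a voter supports and that is longer than her head. It meets $Z$ in a nonempty proper cyclic interval starting at $z_u$, and this interval determines $u$. So every proper subset of $K$ that contains a marker has support at most $r$. The supports of the subsets of $R$ are determined by the heads, which we assign as follows.

*A block in a base state.* For each of its two singletons $\{s\}$, with associated pair $\{s,t\}$, give $q$ voters the head $(s,t)$. This uses $24r$ voters.

*A block in any other state $G$.* For each pair $\{i,i+1\}\in G$, give $(12-2i)r$ voters the head $(i,i+1)$, and give $2ir$ voters the head $(i+1,i)$. Each pair in $G$ now has support $q$. Candidate $i$ is ranked first by at most

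$$
(12-2i)r+2(i-1)r=10r
$$

of these voters. Next, for each singleton $\{i\}\in G$, give the head $(i)$ to enough further voters to bring its support to exactly $q$. This takes at least $2r$ voters per singleton.

Such a block uses at most $60r$ voters:

- The state $\Pi$ uses $60r$.
- A state with four pairs uses at most $52r$, because each of its singletons lies in two of its pairs.
- A state with three pairs uses at most $36r+24r=60r$.

At most one block is in a non-base state, so we have used at most $12\cdot24r+60r=348r$ voters. Give any remaining voters the empty head.

In the resulting ballots, every member of $F$ has support exactly $q$. Every other nonempty proper subset of $K$ has support at most $10r$. The ballots therefore realize $F$.

Now suppose that $F\setminus\{T\}$ is also a configuration. Deleting a set from a base state does not give one of our states, so $T$ belongs to the block that is in a non-base state. Some voter $v$ therefore has a head consisting exactly of the members of $T$. On her ballot, move $c$ to the position directly after the head. This gives the first collection of ballots. Obtain the second by raising $c$ one further place.

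Each collection differs from the original one only in the ballot of $v$, so each support rises by at most one. No set outside $F$ reaches $q$, because $10r+1<q$, and no set in $F$ reaches $2q$. The only members of $F$ that $v$ originally supported are $T$ and possibly, when $|T|=2$, the singleton of her first choice. She supports these sets in the first collection. In the second she still supports that singleton, but not $T$.

Hence the first collection realizes $F$. In the second, $n_T=q-1$, and it realizes $F\setminus\{T\}$. ∎

#### SA-1.3 Controlling the Margins

Any margin involving an anchor is the same in all admissible profiles. We use the unreserved anchor voters to control the margins within $K$.

Let $L=25000$. Fix an orientation $(x,y)$ of each of the $\binom{426}{2}=90525$ pairs in $K$. For a vector $t=(t_{xy})$ with entries in $\{0,\dots,L+1\}$, complete any given core ballots as follows.

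- For each core voter, one anchor voter ranks $K$ in the reverse of that voter's order.
- For each oriented pair $(x,y)$, take $L+1$ couples of anchor voters. In each couple, the first voter ranks $y$ directly above $x$, and the second ranks $K$ in the opposite order. Then, in $t_{xy}$ of these couples, interchange $x$ and $y$ on the first voter's ballot.
- Arrange the remaining unreserved anchor voters in couples with opposite orders on $K$.

There are enough voters, because $r\ge4\cdot10^8$ gives

$$
(k-29)(q-2)\ge360r-60\ge348r+2(L+1)\cdot90525 .
$$

The number left for the last item is even, since $q-2$ and $348r$ are even.

Opposite orders cancel in every margin. The completed profile therefore has

$$
M(x,y)=M_0(x,y)+2t_{xy},
$$

where $M_0$ is the fixed contribution of the additional Droop voters, and is zero under the Hare quota. In particular, the whole margin matrix depends only on $t$. Denote it by $M[t]$.

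By Lemma 1, for every configuration $F$ and every $t$ there is an admissible profile that realizes $F$ and has margins $M[t]$. The rule is margin-based, so $\rho_c$ takes the same value at all such profiles. Call this value $f_c(F,t)$.

#### SA-1.4 Averaging

Let $t$ have independent entries, each uniform on $\{1,\dots,L\}$, and define

$$
p_c(F)=\mathbb E\,f_c(F,t).
$$

Property 1 follows from (3). Property 2 follows from Axiom 2, because every $T\in F$ is entitled and has at most two members.

For property 3, take the core ballots from the second part of Lemma 1 and complete them using $t$. Raise $c$ by one place on the designated core ballot, and leave every other ballot unchanged. The new profile is admissible and realizes $F\setminus\{T\}$.

Only one margin has changed, namely that between $c$ and the candidate it passed, and it has changed by two. The new margins are therefore $M[t+\delta]$, where $\delta$ is plus or minus a unit vector that does not depend on $t$. All entries of $t+\delta$ lie in $\{0,\dots,L+1\}$. Axiom 1 gives

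$$
f_c(F,t)\le f_c(F\setminus\{T\},t+\delta).
$$

The laws of $t$ and $t+\delta$ are at total variation distance $1/L$, and $f_c$ takes values in $[0,1]$. Taking expectations,

$$
p_c(F)\le p_c(F\setminus\{T\})+1/L .
$$

This proves property 3. ∎

### SA-2 Proof of Proposition 3

Every entitled set contains a minimal one and therefore contains a winner. Distinct minimal entitled sets are not nested, whereas the sets supported by any one voter are nested. So distinct minimal entitled sets have disjoint groups of supporters. Each group has at least $n/k$ voters under the Hare quota, and more than $n/(k+1)$ under the Droop quota. There are thus at most $k$ winners.

For monotonicity, let $c$ be the highest-priority member of a minimal entitled set $T$, and raise $c$ by one place. The only set that loses a supporter does not contain $c$, and the only set that gains one does contain $c$. Hence $T$ remains entitled.

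Choose a minimal entitled set $T'\subseteq T$ in the new profile. Either $T'=T$, or $T'$ is newly entitled. In both cases $c\in T'$, and $c$ is its highest-priority member. ∎

### SA-3 Proof of Proposition 4

We have $\rho_c\in[0,1]$ and $\sum_c\rho_c=k$. Every such vector is a convex combination of indicator vectors of $k$-element sets, which gives the lottery.

Supporters of $T$ consume only members of $T$ until $T$ is exhausted. Therefore

$$
\sum_{c\in T}\rho_c\ge\min\{|T|,\,kn_T/n\},
$$

which implies Axiom 2 under the Hare quota.

For monotonicity, obtain $P'$ from a profile $P$ by raising $c$. If $c$ is exhausted under $P'$, there is nothing to prove, so suppose it is not. We claim that at every time, each candidate available under $P$ is available under $P'$, and each $d\ne c$ has been consumed at least as much under $P$ as under $P'$.

Suppose the statement about availability holds up to some time. Until then, a voter who consumes $d\ne c$ under $P'$ also consumes $d$ under $P$, unless $d$ is already exhausted there. This gives the statement about consumption up to that time. Any candidate exhausted under $P'$ at that time is then also exhausted under $P$, so the statement about availability extends to the next exhaustion time. There are finitely many such times, and the claim follows by induction.

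Total consumption equals $k$ under both profiles. Hence at least as much of $c$ is consumed under $P'$ as under $P$. ∎
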